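\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lattices and Newton-Okounkov bodies]{Lattices, standard monomials and triangulations of Newton-Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

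\begin{document}

\begin{abstract}
Fang and Littelmann showed that standard monomials triangulate the Newton-Okounkov bodies attached to maximal chains in a Grassmann variety. We prove that a Schubert variety has this property if and only if its Bruhat interval is a lattice. We also establish it for all Hodge algebras on distributive lattices having one suitable non-zero coefficient in the straightening relation of each diamond.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to determine when the simplexes of a standard monomial theory fit together to form a convex Newton-Okounkov body.

The model case is due to Fang and Littelmann \cite{FL}. To each maximal chain of Schubert varieties in a Grassmann variety they attach a valuation. Its Newton-Okounkov body does not depend on the chain and is triangulated by the standard monomials, and the minimum of the valuations gives the Hodge degeneration of \cite{DEP}. Their construction applies to algebras \emph{governed} by a distributive lattice. Like the earlier toric degeneration of Gonciulea and Lakshmibai \cite{GL}, it needs extra conditions on all terms of the straightening relations. In \cite[Section 9.2]{FL} they expect the Newton-Okounkov body of a general flag variety to decompose into the simplexes of Lakshmibai-Seshadri (LS) paths. These simplexes go back to Dehy \cite{Deh}, who studied conditions for gluing them into a polytope.

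The quasi-valuation and the semi-toric degeneration have since been extended to all Schubert varieties, and far beyond, by Chiriv\`i, Fang and Littelmann \cite{CFL1,CFL2}. In their theory the convex body is replaced by an abstract simplicial complex. The convex bodies have been worked out for Grassmann varieties \cite{CFL3} and for certain products \cite[Section 7]{CCFL}; see also \cite{SW} for minuscule varieties. We settle the question for Schubert varieties, for every symmetrisable Kac-Moody group and every dominant weight (Theorem \ref{Thm:Schubert}).

\begin{quote}\itshape
The standard monomials triangulate the Newton-Okounkov body of one maximal chain if and only if they do so for all maximal chains, if and only if the Bruhat interval is a lattice. The body is then an explicit lattice polytope independent of the chain, and its lattice points are the LS paths.
\end{quote}

The lattice need not be distributive, and the multiplicities in the Chevalley formula can be arbitrarily large. Thus the expectation of \cite{FL}, read with the values of the extremal functions as vertices, fails in general, and we find its exact range for the valuations of chains. The idea that reducible intersections of Schubert varieties obstruct compatible toric degenerations is due to Caldero \cite{Ca}. We assume no such compatibility.

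Our second result removes the hypothesis of being governed (Theorem \ref{Thm:Hodge}).

\begin{quote}\itshape
Let $R$ be a Hodge algebra on a distributive lattice. Suppose that whenever $a\ne b$ cover $a\wedge b$, the straightening relation for $x_ax_b$ contains some monomial $x_{a\vee b}x_c$ with $c\le a\wedge b$. Then $R$ is a domain, and for every maximal chain the standard monomials give a unimodular triangulation of the Newton-Okounkov body.
\end{quote}

Nothing is assumed about the other terms or the other relations. The toric limits have relations $x_ax_b=x_{a\vee b}x_c$ with $c\le a\wedge b$, as do the rings studied in \cite{Hibi,HL,Ma,FM}, and our hypothesis is necessary for a limit of this form.

We proceed as follows. Section \ref{Sec:Val} fixes the valuations. Sections \ref{Sec:Hodge} and \ref{Sec:HodgeTri} treat Hodge algebras. In Section \ref{Sec:Words} we characterise the Bruhat intervals which are lattices, and in Section \ref{Sec:Schubert} we apply this to Schubert varieties. Section \ref{Sec:Outlook} states what remains open.

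\section{Chains and valuations}\label{Sec:Val}
We work over $\mathbb C$. In both of our settings we have a projective variety $X=\Proj R$ of dimension $N$ and a bounded graded poset $A$. Each $a\in A$ indexes a subvariety $X_a$, smooth in codimension one, and a linear form $x_a\in R_1$ which is non-zero on $X_a$.

A maximal chain $\Cc:c_0<\dots<c_N$ gives a complete flag of subvarieties. Choose a uniformiser $z_j$ of $X_{c_j}$ along $X_{c_{j-1}}$. For $f\neq0$ put $f^{(N)}=f$ and
\begin{equation}\label{Eq:flag}
\nu_j(f)=\operatorname{ord}_{X_{c_{j-1}}}f^{(j)},\qquad f^{(j-1)}=\big(z_j^{-\nu_j(f)}f^{(j)}\big)\big|_{X_{c_{j-1}}}.
\end{equation}
Then $\nu_\Cc=(\nu_1,\dots,\nu_N)$ is a valuation for the lexicographic order in which the last coordinate is compared first. We apply it to homogeneous elements of $R$, with $\nu_\Cc(x_{c_0})=0$. Another choice of uniformisers changes $\nu_\Cc$ by a unitriangular integer matrix.

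Let $\Gamma_d=\nu_\Cc(R_d\setminus\{0\})$. The \emph{Newton-Okounkov body} $\Delta_\Cc$ is the closed convex hull of $\bigcup_{d\ge1}\frac1d\Gamma_d$. By \cite{KK},
\begin{equation}\label{Eq:vol}
|\Gamma_d|=\dim R_d,\qquad \vol\Delta_\Cc=\lim_{d\to\infty}d^{-N}\dim R_d .
\end{equation}
If the monoid $\bigcup_d\{d\}\times\Gamma_d$ is finitely generated, then $X$ degenerates flatly to its toric variety \cite{A}.

The \emph{order complex} $|A|$ consists of the functions $\pi:A\to\R_{\ge0}$ of total sum $1$ supported on a chain. Define
$$
\Phi_\Cc:|A|\to\Delta_\Cc,\qquad \pi\mapsto\sum_a\pi(a)\,\nu_\Cc(x_a),
$$
and use the same formula for functions of any total sum. We say that \emph{the standard monomials triangulate $\Delta_\Cc$} if $\Phi_\Cc$ is bijective. The maximal simplexes are then indexed by the maximal chains of $A$.

\section{Hodge algebras on distributive lattices}\label{Sec:Hodge}
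Let $\ml$ be the lattice of order ideals of a poset $P$ with $N$ elements. For $a\in\ml$ let $\max a$ be its set of maximal elements. We write $a+n$ and $a-m$ for adding and removing an element.

A \emph{Hodge algebra} on $\ml$ is a graded algebra $R$ with generators $x_a$, $a\in\ml$, of degree one, such that the \emph{standard monomials} (those supported on chains) form a basis, and such that for non-comparable $a,b$
\begin{equation}\label{Eq:straight}
x_ax_b=\sum_{k\supseteq a\cup b,\ l\subseteq k}\gamma_{k,l}\,x_kx_l .
\end{equation}
The pair $a\ne b$ is a \emph{diamond} if both cover $a\cap b$.

\begin{definition}
$R$ satisfies the \emph{diamond condition} if for every diamond $a,b$ there is $l\subseteq a\cap b$ with $\gamma_{a\cup b,l}\neq0$.
\end{definition}

We assume this condition until the end of Theorem \ref{Thm:Hodge}. Put $R(w)=R/(x_a\mid a\not\subseteq w)$ and $X_w=\Proj R(w)$. By \cite{DEP}, $R(w)$ is a Hodge algebra on $[\emptyset,w]$, it is reduced and Cohen-Macaulay of dimension $|w|+1$, and $x_w$ is a non-zero-divisor whose zero set is $\bigcup_{m\in\max w}X_{w-m}$. For $m\in\max w$, \eqref{Eq:straight} gives
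\begin{equation}\label{Eq:pencil}
x_{w-m}\,x_a\in x_w\,R(w)_1\qquad\text{whenever }m\in a\subseteq w.
\end{equation}
The diamond condition says that $x_ax_b=x_{a\cup b}\,h$ in $R(a\cup b)$, with a linear form $h$ which is non-zero on $X_{a\cap b}$.

\begin{lemma}\label{Lem:domain}
Each $R(w)$ is a domain. For $m\in\max w$, its local ring along $X_{w-m}$ is a discrete valuation ring with uniformiser $x_w$.
\end{lemma}
\begin{proof}
We use induction on $|w|$, the case $w=\emptyset$ being clear. Along $X_{w-m}$ the element $x_{w-m}$ is a unit, so the second claim follows from \eqref{Eq:pencil}. In particular $X_{w-m}$ lies on a unique irreducible component of $X_w$.

Let $m\ne n$ lie in $\max w$ and put $c=w-m-n$. For $a\not\subseteq c$ we have $x_cx_a\in(x_{w-m},x_{w-n},x_w)$. So these three elements generate the maximal ideal of the two-dimensional local ring along $X_c$. By the diamond condition $x_w$ is redundant, and the local ring is regular. Hence $X_{w-m}$ and $X_{w-n}$ lie on the same component. Every component has dimension $|w|$ and meets $\{x_w=0\}$, so it contains some $X_{w-m}$. Thus $X_w$ is irreducible.
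\end{proof}

Let $v_{w,m}$ denote the order of vanishing on $X_w$ along $X_{w-m}$, and put $\phi=x_{w-m}/x_w$. By \eqref{Eq:pencil}, if a linear form $y$ vanishes on $X_{w-m}$, then $\phi y$ is again a linear form.

\begin{lemma}\label{Lem:key}
Let $m\in\max w$ and $m\in a\subseteq w$.
\begin{enumerate}
\item Every non-zero $y\in R(w)_1$ has $v_{w,m}(y)\le1$.
\item Let $\psi$ be a rational function on $X_w$ with $v_{w,m}(\psi)=-1$, such that $\psi x_b\in R(w)_1$ whenever $m\in b\subseteq w$. Then $\psi x_a$ is non-zero on $X_{a-m}$.
\item If $y\in R(w)_1$ vanishes on $X_{w-m}$ but not on $X_a$, then $\phi y$ is non-zero on $X_{a-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|w|$, and first prove (2) by descending induction on $a$. Write $h_b=\psi x_b$. The case $a=w$ holds as $v_{w,m}(h_w)=0$. Otherwise choose $b=a+n\subseteq w$ in $\ml$. The pair $a$, $b-m$ is a diamond, so $x_ax_{b-m}=x_bh$ in $R(b)$, with $h$ non-zero on $X_{a-m}$. Together with $h_ax_b=h_bx_a$ this gives
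$$
h_a\,x_{b-m}=h_b\,h\quad\text{in }R(b).
$$
Restrict to $X_{b-m}$, where $h_b\ne0$, and apply $v=v_{b-m,n}$. We get $v(h_a)+1=v(h_b)\le1$, by (1) for $b-m$. So $v(h_a)=0$, which is (2).

For (1), let $y\neq0$ vanish on $X_{w-m}$, and let $b$ be minimal such that $x_b$ occurs in $y$. Then $m\in b$, and $y=\gamma x_b$ on $X_b$ with $\gamma\ne0$. The identity $(\phi y)x_b=y(\phi x_b)$ shows that $\phi y=\gamma\,\phi x_b$ on $X_b$. By (2), $\phi y$ is non-zero on $X_{b-m}\subseteq X_{w-m}$. So $v_{w,m}(y)=1$.

For (3), restrict $(\phi y)x_a=y(\phi x_a)$ to $X_a$. By (2) and (1) we get $v_{a,m}(\phi y)+1=v_{a,m}(y)\le1$.
\end{proof}

\section{Triangulations and semi-toric degenerations}\label{Sec:HodgeTri}
Fix a maximal chain $\Cc$ in $\ml$ with $c_j=c_{j-1}+m_j$, and take $z_j=x_{c_j}/x_{c_{j-1}}$ in \eqref{Eq:flag}. Identify $\Z^N$ with $\Z^P$ through $j\mapsto m_j$. Let $\one_a$ be the characteristic vector of $a$, and put $u_a=\nu_\Cc(x_a)$. By Lemma \ref{Lem:key}(1), all $x_a^{(j)}$ are non-zero linear forms and $u_a\in\{0,1\}^N$. For $a\in\Cc$ the definition gives $u_a=\one_a$.

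\begin{proposition}\label{Prop:values}
The $j$-th coordinate $\delta_j(a)$ of $\one_a-u_a$ depends only on $a\setminus c_j$. Moreover $\max a\subseteq\supp u_a\subseteq a$.
\end{proposition}
\begin{proof}
For fixed $j$ write $y_a=x_a^{(j)}$ and $a'=a\cap c_j$, and write $a\sim b$ if $a\setminus c_j=b\setminus c_j$. We prove the following by descending induction on $j$.
\begin{enumerate}
\item[(i)] $y_a$ is non-zero on $X_{a'}$.
\item[(ii)] If $a\subsetneq b$ and $a\sim b$, then $y_b$ vanishes on $X_{a'}$.
\item[(iii)] If $a\subseteq b$, $a\sim b$ and $a'\cup e=b'$ with $e\in\ml$, then $y_b$ divides $y_ax_e$ in $R(b')$.
\end{enumerate}
For $j=N$ they follow from the definition of a Hodge algebra. Assume them for $j$, and put $m=m_j$, $\phi=z_j^{-1}$ and $\epsilon_a=\nu_j(x_a)$. If $m\notin a$, then $\epsilon_a=0$ by (i).

\smallskip
\emph{Claim. If $m\in a$ and $t=a\cup c_j$, then $\epsilon_a=\epsilon_t$, and $\phi^{\epsilon_a}y_a$ is non-zero on $X_{a'-m}$.}
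\smallskip

If $\epsilon_t=1$, then (iii) with $b=t$ and $e=c_{j-1}$ gives $\epsilon_a=1$, and Lemma \ref{Lem:key}(3) applies. If $\epsilon_t=0$, we show by descending induction on $a$ in its class that $y_a$ is non-zero on $X_{a'-m}$. This is clear for $a=t$. Otherwise choose $b=a+n\subseteq t$ in $\ml$, and consider $\psi=y_a/y_b$ on $X_{b'}$. By (i)--(iii) and Lemma \ref{Lem:key}(1), it satisfies the hypotheses of Lemma \ref{Lem:key}(2) for $n\in\max b'$. Hence $h=\psi x_{b'-m}$ is non-zero on $X_{a'-m}$. Restrict $y_ax_{b'-m}=y_bh$ to $X_{b'-m}$, where $y_b\neq0$, and apply $v=v_{b'-m,n}$. We get $v(y_a)+1=v(y_b)\le1$, which proves the claim.

The claim gives (i) for $j-1$. Two elements equivalent at level $j-1$ either both omit $m$, in which case (ii) and (iii) are unchanged, or both contain $m$. In the latter case $y_a$ and $y_b$ are multiplied by the same power of $\phi$. For $c\in\{a',b'\}$ the function $\phi=(\phi x_c)/x_c$ is regular at the generic point of $X_c$. So (ii) and (iii) survive this multiplication, and they survive restriction to $X_{a'-m}$ and $X_{b'-m}$. The induction is complete.

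Consider a class with largest element $t$. If all its members contain $m$, then $\delta_j=1-\epsilon_t$ on it. Otherwise it contains $t-m$, so $\epsilon_t=1$ by (ii), and $\delta_j=0$ on it. The second case occurs for the class of $a$ if $m\notin a$ or $m\in\max a$.
\end{proof}

\begin{theorem}\label{Thm:Hodge}
Let $R$ be a Hodge algebra on $\ml$ satisfying the diamond condition. Then $R$ is a domain, and the following hold for every maximal chain $\Cc$.
\begin{enumerate}
\item The standard monomials of each degree have distinct values under $\nu_\Cc$. They triangulate the $0/1$-polytope $\Delta_\Cc=\conv\{u_a\mid a\in\ml\}$ into unimodular simplexes.
\item After rescaling the generators, $\gr_{\nu_\Cc}R$ is a toric Hodge algebra on $\ml$ with relations $x_ax_b=x_{a\cup b}x_{a*b}$, where $a*b\subseteq a\cap b$.
\item The quasi-valuation $\nu=\min_\Cc\nu_\Cc$ has as associated graded algebra the discrete Hodge algebra, in which $x_ax_b=0$ for all non-comparable $a,b$.
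\item Suppose that for each diamond the only $l\subseteq a\cap b$ with $\gamma_{a\cup b,l}\ne0$ is $a\cap b$. Then $u_a=\one_a$ for all $a$, so $\Delta_\Cc$ is the order polytope of $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The argument is modelled on Stanley's transfer map \cite{Sta}. Let $\pi\geq0$ be supported on a chain, with total sum $d$. Put $\eta=\sum\pi(a)u_a$ and $\xi=\sum\pi(a)\one_a$, so that
$$
\xi_j=\eta_j+\sum_a\pi(a)\delta_j(a).
$$
A weighted chain of sets is determined by its total weight and the weighted sum of its characteristic vectors, and its weights are integers if these data are. Apply this to the sets $a\setminus c_j$. By Proposition \ref{Prop:values}, the last sum is determined by $d,\xi_{j+1},\dots,\xi_N$, and it is an integer if they are. So $(d,\eta)$ determines $\xi$ and then $\pi$, and $\pi$ is integral if $(d,\eta)$ is.

Thus $\Phi_\Cc$ is injective, its simplexes are unimodular, and the standard monomials of degree $d$ have distinct values. As they form a basis, their values exhaust $\Gamma_d$. The union of the sets $\frac1d\Gamma_d$ is dense in $\Delta_\Cc$, so $\Phi_\Cc$ is surjective.

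(2) The multiplicative map $f\mapsto f^{(0)}$ identifies $\gr_{\nu_\Cc}R$ with the algebra of the value monoid. By (1), $u_a+u_b=u_k+u_l$ for a unique term of \eqref{Eq:straight} with $\gamma_{k,l}\ne0$. Since $\max k\subseteq\supp u_k\subseteq a\cup b$, we have $k=a\cup b$. In particular
\begin{equation}\label{Eq:01}
u_a+u_b-u_{a\cup b}\in\{0,1\}^N\qquad\text{for all }a,b\in\ml.
\end{equation}
Let $m\in a\setminus b$, and let $\tilde b$ be the order ideal generated by $b$ and $m$. Then $m\in\max\tilde b$ and $a\cup\tilde b=a\cup b$. So \eqref{Eq:01} for $a,\tilde b$ gives $u_a(m)\le u_{a\cup b}(m)$, whence $u_l(m)=0$. By symmetry $\max l\subseteq\supp u_l\subseteq a\cap b$, and we put $a*b=l$.

(3) By (1), the value of $\nu$ on a combination of standard monomials of degree $d$ is the least value of a term. So these monomials give a basis of $\gr_\nu R$. If $a\in\Cc$, then $\nu_\Cc(x_a)=\be_1+\dots+\be_{|a|}$. If $a\notin\Cc$, the largest $j$ with $m_j\in a$ exceeds $|a|$, and $m_j\in\max a$, so $\nu_\Cc(x_a)$ is strictly larger. Hence $\nu$ is additive on the factors of a monomial if and only if the monomial is standard.

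(4) Here $u_a+u_b=u_{a\cup b}+u_{a\cap b}$ for each diamond. Any maximal chain is reached from $\Cc$ by exchanges across diamonds, so the equality $u_a=\one_a$ spreads from $\Cc$ to $\ml$.
\end{proof}

\begin{remark}
Conversely, suppose that a valuation on a Hodge algebra separates the standard monomials and has a graded algebra as in (2). Then $x_{a\cup b}x_{a*b}$ occurs in \eqref{Eq:straight}, so the diamond condition holds.
\end{remark}

\begin{remark}
Governed algebras fall under (4). Indeed, they have $\gamma_{a\cup b,a\cap b}=1$, and by \cite[Theorem 6.3]{FL} each standard monomial $x_kx_l$, $l\subseteq k$, occurring in $x_ax_b$ satisfies $\one_k+\one_l\ge\one_a+\one_b$ in the order attached to any maximal chain. A chain through $k$ shows that $k\supseteq a\cup b$. So they are Hodge algebras, as expected in \cite[Remark 6.2]{FL}. If $k=a\cup b$, the same inequality excludes $l\subsetneq a\cap b$.

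For an example which is not governed, take the lattice $\emptyset<c<a,b<w$ and the relation $x_ax_b=x_w(x_c+x_\emptyset)$. Here $a*b=\emptyset$.
\end{remark}

\section{Bruhat intervals and subwords}\label{Sec:Words}

\subsection{Notation}
Let $G$ be a symmetrisable Kac-Moody group with Borel subgroup $B$, Weyl group $W$ and Chevalley generators $e_i,f_i$. Let $\lambda$ be a dominant integral weight, and let $W^\lambda$ be the set of minimal representatives of $W$ modulo the stabiliser of $\lambda$. For $\sigma\in W^\lambda$ let $v_\sigma\in V(\lambda)$ be a vector of weight $\sigma\lambda$, and let $p_\sigma$ be the dual weight vector, called an \emph{extremal function}. The Schubert variety $X_\sigma=\overline{B[v_\sigma]}$ is normal \cite{Ku}.

Fix $\tau\in W^\lambda$ of length $N$. We apply Section \ref{Sec:Val} to $X_\tau$, the forms $p_\sigma$ and the Bruhat interval $A_\tau=\{\sigma\in W^\lambda\mid\sigma\le\tau\}$.

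Choose a reduced word $\tau=s_{i_N}\cdots s_{i_1}$. We call $i_k$ the \emph{letter} at the \emph{position} $k$; ``later'' and ``last'' refer to larger positions. For $S\subseteq[1,N]$ let $w_S$ be the product of the corresponding subword, and put $\tau_k=w_{[1,k]}$. The set $S$ is \emph{admissible} if $w_S$ lies in $W^\lambda$ and has length $|S|$. It is \emph{closed} if with each position it contains all earlier positions with the same letter. For admissible $S$ put
$$
u_S=\sum_{k\in S}\langle w_{S\cap[1,k-1]}\lambda,\alpha_{i_k}^\vee\rangle\,\be_k .
$$
The coefficients are positive, so $\supp u_S=S$.

\subsection{Exponents}
We call $n\in\Z_{\ge0}^N$ an \emph{exponent} of $\sigma\in A_\tau$ if $p_\sigma(f_{i_N}^{n_N}\cdots f_{i_1}^{n_1}v_{\rm id})\ne0$. Equivalently, $t^n$ occurs in the polynomial $p_\sigma\circ\Psi$, where
$$
\Psi(t)=\exp(t_Nf_{i_N})\cdots\exp(t_1f_{i_1})v_{\rm id}.
$$
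For admissible $S$, the vector $u_S$ is an exponent of $w_S$. For weight reasons, all exponents of $\sigma$ have the same total over the positions of any given letter. We say that $n$ \emph{dominates} $n'$ if
$$
\sum_{r\le k,\ i_r=i}n_r\ \ge\sum_{r\le k,\ i_r=i}n'_r\qquad\text{for all positions $k$ and letters $i$.}
$$
The next lemma is a form of the known pointedness of generalised minors; compare \cite{FO1,FO2}.

\begin{lemma}\label{Lem:dominant}
Every $\sigma\in A_\tau$ has an exponent $n(\sigma)$ dominating all the others.
\end{lemma}
\begin{proof}
Suppose first that the Cartan matrix is symmetric. By \cite[Sections 2.2, 6 and 9]{GLS} there is a nilpotent module $M$ over the preprojective algebra with the following property. Up to a common scalar, the coefficient of $t^n$ in $p_\sigma\circ\Psi$ is the Euler characteristic of the variety of flags of submodules $0=M_0\subseteq\dots\subseteq M_N=M$ in which $M_k/M_{k-1}$ has dimension $n_k$ and is supported at the vertex $i_k$. These flags, for all $n$ together, are closed under termwise sums. So there is a largest one. It is the only flag with its dimensions, and it gives the required exponent.

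In general we use folding \cite[Chapter 14]{Lu}. Each letter $i$ unfolds to a set of commuting letters of a symmetric Cartan matrix, and $f_i$ to the sum of their generators. The module $V(\lambda)$ is generated by the highest weight vector of a module $V(\tilde\lambda)$, and $p_\sigma$ is the restriction of an extremal function. So $p_\sigma\circ\Psi$ arises from the unfolded polynomial by equating the variables that come from one position. Any unfolded exponent other than the dominant one has smaller or equal partial sums after folding, and at least one is strictly smaller. Thus the dominant term does not cancel, and it remains dominant.
\end{proof}

Since the totals agree, every exponent $n$ of $\sigma$ has the following property:
\begin{equation}\label{Eq:last}
\text{for each letter, the last non-zero entry of $n-n(\sigma)$, if any, is positive.}
\end{equation}

\begin{lemma}\label{Lem:closed}
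Let $S$ be admissible and $n=n(w_S)$.
\begin{enumerate}
\item If $n_k\neq0$, then some $r\ge k$ in $S$ has the letter $i_k$.
\item If $k$ is the first position where $n$ and $u_S$ differ, then $k\notin S$, and some $r>k$ in $S$ has the letter $i_k$.
\end{enumerate}
In particular $n(w_S)=u_S$ if $S$ is closed.
\end{lemma}
\begin{proof}
If there is no $r$ as in (1), then $u_S$ reaches the total for the letter $i_k$ before the position $k$. So does $n$, and $n_k=0$. In (2) we have $n_k>(u_S)_k$. If $k\in S$, then $f_{i_k}^{n_k}$ kills the extremal vector produced by the earlier positions, which is absurd. Now apply (1).
\end{proof}

\subsection{The lattice property}
Define admissible sets $S(\sigma)$ with product $\sigma$ as follows. Put $S({\rm id})=\emptyset$. If $\sigma\le\tau_k$ and $\sigma\not\le\tau_{k-1}$, then $s_{i_k}\sigma<\sigma$ and $s_{i_k}\sigma\le\tau_{k-1}$, and we put $S(\sigma)=S(s_{i_k}\sigma)\cup\{k\}$.

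\begin{proposition}\label{Prop:lattice}
The following are equivalent:
\begin{enumerate}
\item $A_\tau$ is a lattice;
\item $\sigma\le\sigma'$ in $A_\tau$ implies $S(\sigma)\subseteq S(\sigma')$;
\item all sets $S(\sigma)$ are closed.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). We use induction on $N$, with $s=s_{i_N}$. If $\sigma'\le\tau_{N-1}$, induction applies directly. If $\sigma\not\le\tau_{N-1}$, it applies to $s\sigma\le s\sigma'$. In the remaining case $s\sigma'\le\sigma'\wedge\tau_{N-1}<\sigma'$. So this meet is $s\sigma'$, and induction applies to $\sigma\le s\sigma'$.

(2)$\Rightarrow$(1). The Demazure product of the subword $S(\sigma)\cap S(\sigma')$, projected to $W^\lambda$, lies below $\sigma$ and $\sigma'$. By (2) it lies above every common lower bound. So meets exist.

(2)$\Rightarrow$(3). Suppose that $j<k$ have the same letter $i$, with $k\in S(\sigma)$ and $j\notin S(\sigma)$. Moving up a saturated chain towards $\tau$, we may assume that $S(\sigma)\cup\{j\}$ is admissible. Put $\rho=w_{S(\sigma)\cap[1,j]}$. Then $s_i\rho\in W^\lambda$ is longer than $\rho$, and it lies below both $\tau_j$ and $\sigma$. By (2), $S(s_i\rho)\subseteq S(\sigma)\cap[1,j]$, which has too few elements.

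(3)$\Rightarrow$(2). Write $\sigma=w_S$ with $S\subseteq S(\sigma')$ admissible. By Lemma \ref{Lem:closed}, $S(\sigma)=\supp n(\sigma)$, and for each $k\in S(\sigma)$ some $r\ge k$ in $S$ has the same letter. As $S(\sigma')$ is closed, $k\in S(\sigma')$.
\end{proof}

\begin{lemma}\label{Lem:lex}
Suppose that the maximal chain $\Cc$ consists of the products $\sigma_j$ of admissible sets $S_j=\{k_1,\dots,k_j\}$. For suitable uniformisers, and with $\nu_j$ placed in the coordinate $k_j$, the value $\nu_\Cc(p_\sigma)$ is the least exponent of $\sigma$ in the lexicographic order comparing $k_N,k_{N-1},\dots$ in turn. If all $S_j$ are closed, then $\nu_\Cc(p_\sigma)=n(\sigma)$.
\end{lemma}
\begin{proof}
The coordinate space $\mathbb C^{S_j}$ is a chart of a Bott-Samelson variety, so $\Psi$ maps it birationally to $X_{\sigma_j}$. Its local ring along $\mathbb C^{S_{j-1}}$ dominates the discrete valuation ring of $X_{\sigma_j}$ along $X_{\sigma_{j-1}}$, and therefore equals it. So we may take $z_j=t_{k_j}$, and $p_{\rm id}\circ\Psi=1$. If all $S_j$ are closed, then among positions with the same letter the later ones are compared first, and \eqref{Eq:last} applies.
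\end{proof}

\section{Applications to Schubert varieties}\label{Sec:Schubert}
Along a maximal chain $\sigma_0<\dots<\sigma_N$ in $A_\tau$ we have $\sigma_{j-1}\lambda-\sigma_j\lambda=b_j\beta_j$, with positive real roots $\beta_j$ and positive integers $b_j$. An \emph{LS path of degree $d\in\Z_{\ge0}$} is a function $\pi:A_\tau\to\mathbb Q_{\ge0}$ of total sum $d$, supported on a maximal chain along which
\begin{equation}\label{Eq:LS}
b_j\big(\pi(\sigma_j)+\dots+\pi(\sigma_N)\big)\in\Z\qquad(1\le j\le N).
\end{equation}
By Littelmann's character formula for Demazure modules \cite{L}, their number is $\dim R_d$, where $R$ is the homogeneous coordinate ring of $X_\tau$.

\begin{theorem}\label{Thm:Schubert}
The following are equivalent:
\begin{enumerate}
\item[(a)] $A_\tau$ is a lattice;
\item[(b)] the standard monomials triangulate $\Delta_\Cc$ for every maximal chain $\Cc$;
\item[(c)] $\Phi_\Cc$ is injective for some maximal chain $\Cc$.
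\end{enumerate}
In this case, in the coordinates of Lemma \ref{Lem:lex}, every $\Delta_\Cc$ equals
$$
Q=\conv\{u_{S(\sigma)}\mid\sigma\in A_\tau\},
$$
and $\Phi_\Cc$ maps the LS paths of degree $d$ bijectively onto $\Gamma_d=dQ\cap\Z^N$.
\end{theorem}

As (b) implies (c), two implications remain.

\subsection{Lattices give triangulations}\label{Sub:if}
Assume (a) and write $u_\sigma=u_{S(\sigma)}$. By Proposition \ref{Prop:lattice} and Lemmas \ref{Lem:closed} and \ref{Lem:lex}, $\nu_\Cc(p_\sigma)=u_\sigma$ for all $\Cc$ and $\sigma$.

Let $\eta=\sum\pi(\sigma)u_\sigma$ with $\pi\ge0$ supported on a chain, and let $\sigma$ be the largest element of its support. Then $\supp\eta=S(\sigma)$, so $\eta$ determines $\sigma$. If $\sigma\neq{\rm id}$, some position of $S(\sigma)$ is used by no smaller element of the chain. Hence $\pi(\sigma)$ is the largest $c$ with $\eta-cu_\sigma\ge0$. Subtracting and repeating, we see that $\Phi_\Cc$ is injective.

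Take a maximal chain $(\sigma_j)$ with $S(\sigma_j)=S(\sigma_{j-1})\cup\{k_j\}$. Inserting the position $k_j$ changes the weight at this and all later positions by $(u_{\sigma_j})_{k_j}$ times a real root. So $(u_{\sigma_j})_{k_j}=b_j$ and
$$
u_{\sigma_j}-u_{\sigma_{j-1}}=b_jg_j,\qquad g_j\in\be_{k_j}+\Z^{S(\sigma_{j-1})}.
$$
The $g_j$ form a basis of $\Z^N$, in which the coordinates of $\Phi_\Cc(\pi)$ are the numbers in \eqref{Eq:LS}. Thus $\Phi_\Cc(\pi)$ is integral exactly when $\pi$ satisfies \eqref{Eq:LS}.

Let $Q'=\Phi_\Cc(|A_\tau|)$, so that $Q'\subseteq Q\subseteq\Delta_\Cc$. We have shown that $dQ'$ has $\dim R_d$ lattice points. By \eqref{Eq:vol}, the closed set $Q'$ has the same volume as the convex body $\Delta_\Cc$, so $Q'=Q=\Delta_\Cc$. Finally $\Gamma_d\subseteq dQ\cap\Z^N$, and both sets have $\dim R_d$ elements. This proves (b) and the last assertion.

\subsection{Injectivity forces a lattice}
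Assume (c), and let $q$ be the element of $\Cc$ covered by $\tau$. For $\sigma\le q$ the form $p_\sigma$ is non-zero on $X_q$, so (c) holds for $X_q$. By induction on $N$, the interval $A_q$ is a lattice.

Any reduced word of $\tau$ gives one of $q$ by deleting a position $j$. Choose the word with $j$ as large as possible, and put $y=i_j$. Let $S_q(\sigma)\subseteq[1,N]\setminus\{j\}$ be the sets defined by the word of $q$. By Proposition \ref{Prop:lattice}, Lemma \ref{Lem:lex} applies to $\Cc$ with $k_N=j$. Apart from $j$, later positions with a given letter are compared before earlier ones.

\medskip
\noindent\emph{Case 1: $j$ is the last position with the letter $y$.}
Then $\nu_\Cc(p_\sigma)=n(\sigma)$ for all $\sigma$. We suppose that $A_\tau$ is not a lattice, and show that $\pi\mapsto\sum\pi(\sigma)n(\sigma)$ is not injective. For $\sigma\le\tau_r$, Lemma \ref{Lem:closed}(1) shows that $n(\sigma)$ is unchanged when the word is truncated at $r$. So we may assume that $A_{\tau'}$ is a lattice, where $\tau'=\tau_{N-1}$. Let $s,\alpha,e,f$ belong to the letter $i_N$.

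Some set $S(\sigma)$ is not closed. So there is $\kappa\le\tau'$ with $s\kappa\in A_\tau\setminus A_{\tau'}$, such that $S(\kappa)$ omits the last position $k<N$ with the letter $i_N$. By the lifting property of the Bruhat order, the condition $s\kappa\in A_\tau\setminus A_{\tau'}$ persists when $\kappa$ increases in $A_{\tau'}$. Moving up a saturated chain, we may therefore assume that $S(\kappa)\cup\{k\}=S(\kappa')$ for some $\kappa'\le\tau'$. Put
$$
\mu=(u_{S(\kappa')})_k,\qquad b=\langle\kappa\lambda,\alpha^\vee\rangle,\qquad b'=\langle\kappa'\lambda,\alpha^\vee\rangle .
$$
These numbers are positive. We claim that, modulo $\R^{S(\kappa)}$,
\begin{equation}\label{Eq:three}
n(\kappa')\equiv\mu\be_k,\qquad n(s\kappa')\equiv\mu\be_k+b'\be_N,\qquad n(s\kappa)\equiv\mu\be_k+(b-\mu)\be_N .
\end{equation}
The first two hold because $S(\kappa')$ and $S(\kappa')\cup\{N\}$ are closed.

For the third, put $\rho=w_{S(\kappa)\cap[1,k]}$. By Lemma \ref{Lem:closed}, $n(s\kappa)$ is supported on $S(\kappa)\cup\{k,N\}$ and agrees with $u_{S(\kappa)}$ before $k$. So its $k$-th entry is at most $\langle\rho\lambda,\alpha^\vee\rangle=\mu$, and its entries at $k$ and $N$ add up to $b$. By dominance it suffices to show that $u_{S(\kappa)}+\mu\be_k+(b-\mu)\be_N$ is an exponent of $s\kappa$.

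Up to a scalar $v_\kappa=Fv_\rho$, where $F$ is the monomial in the $f_i$ given by the entries of $u_{S(\kappa)}$ after $k$. It commutes with $e$. So $v=Ff^\mu v_\rho$ satisfies $e^\mu v\in\mathbb C^*v_\kappa$. Project $V(\lambda)$ onto the $\mathfrak{sl}_2$-module generated by $v_\kappa$, compatibly with $e$, $f$ and the weights. The image of $v$ is non-zero and proportional to $f^\mu v_\kappa$. Hence $\mu\le b$ and $p_{s\kappa}(f^{b-\mu}v)\ne0$. This proves \eqref{Eq:three}.

Next, $\kappa'=s_\beta\kappa$ and $\kappa'\lambda=\kappa\lambda-\mu\beta$ for the root $\beta=w_{S(\kappa)\cap[k,N]}\alpha$, in which $\alpha$ has coefficient $1$. We have $\beta\ne\alpha$, since $\kappa'\ne s\kappa$. Roots have connected support, so $\langle\beta,\alpha^\vee\rangle\le1$. It follows that $0\le b-\mu\le b'$. By \eqref{Eq:three},
$$
n(s\kappa)=(1-\theta)\,n(\kappa')+\theta\,n(s\kappa')+\zeta,\qquad \theta\in[0,1],\ \zeta\in\R^{S(\kappa)}.
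$$
A maximal chain of $A_\kappa$ gives a simplex of full dimension in $\R^{S(\kappa)}$. Let $\eta$ be an interior point of it. For small $\epsilon>0$, the point $(1-\epsilon)\eta+\epsilon\,n(s\kappa)$ has one preimage involving $s\kappa$. Absorbing $\epsilon\zeta$ in the first summand gives a second one, supported on this chain together with $\kappa'<s\kappa'$. This contradicts (c), so $A_\tau$ is a lattice.

\medskip
\noindent\emph{Case 2: the letter $y$ occurs after $j$.}
We show that this contradicts (c). Let $k$ be its next position, and put $z=i_{j+1}$. By the choice of $j$, the reflections $s_y$ and $s_z$ do not commute, and $k\ge j+2$. Put $\rho=\tau_{j-1}$ and $\sigma=\tau_{j+1}=s_zs_y\rho$. By Lemma \ref{Lem:closed}, an element is the product of at most one closed admissible set. Applying this to the word of $q$, we get
$$
S_q(s_y\rho)=[1,j-1]\cup\{k\},\qquad S_q(s_z\rho)=[1,j-1]\cup\{j+1\}.
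$$
If $\sigma\le q$, then $S_q(\sigma)$ is the union of these sets, so $s_ys_z\rho=s_zs_y\rho$, which is false. Thus $\sigma\not\le q$. In particular the letter $z$ does not occur after $k$.

We claim that every reduced word of $\sigma$ has a $z$ to the left of all letters $y$. No reduced word of an element of $A_q$ admits a braid move $sts\cdots\to tst\cdots$ of length at least $3$. Otherwise, with $w$ the product to the right of that factor, both $stw$ and $tsw$ would cover $sw$ and $tw$ in the lattice $A_q$. Now take a word obtained from $(z,y,i_{j-1},\dots,i_1)$ by commutations. Deleting its leftmost $z$, or its leftmost $y$, leaves a reduced word of an element of $A_q$. So a braid factor would contain both of these letters, and would begin with $z,y,z$. Deleting this $y$ would then give a non-reduced word. Hence all reduced words of $\sigma$ are related by commutations, and the claim follows.

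Let $W'$ be generated by the $s_i$ with $i\ne z$. Write $\sigma=w\bar\sigma$ with $w\in W'$ and $\bar\sigma$ minimal in $W'\sigma$. By the claim, $w$ does not involve $s_y$. The module generated by $v_\sigma$ under the Levi subalgebra of $W'$ has highest weight $\bar\sigma\lambda$, and $\alpha_y$ does not occur in $\bar\sigma\lambda-\sigma\lambda$. If $n$ is an exponent of $\sigma$, the contravariant form shows that $e_{i_k}^{n_k}\cdots e_{i_N}^{n_N}v_\sigma$ is a non-zero vector of this module. So $n$ vanishes at all positions after $j$ with the letter $y$. As $n$ is dominated by $n(\sigma)=u_{[1,j+1]}$, we obtain
$$
n_j\ge\mu:=\langle\rho\lambda,\alpha_y^\vee\rangle .
$$

Thus $p_\sigma$ vanishes to order at least $\mu$ along $X_q$. The linear forms with this property form a $B$-module, which therefore contains $p_{\tau_r}$ for all $r>j$. The exponent $n(\tau_r)=u_{[1,r]}$ has $j$-th entry exactly $\mu$. By \eqref{Eq:last} it is the least of the exponents with this entry. Hence $\nu_\Cc(p_{\tau_r})=u_{[1,r]}$ for $r>j$, and so
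$$
\nu_\Cc(p_{\tau_k})-\nu_\Cc(p_{\tau_{k-1}})\in\R\be_k .
$$
On the other hand $\tau_j=s_y\rho\le q$. By Section \ref{Sub:if} for $X_q$, the values on a maximal chain of $A_{\tau_j}$ affinely span $\R^{S_q(\tau_j)}$, which contains $\be_k$. Adding $\tau_{k-1}<\tau_k$ gives a chain with affinely dependent values, contrary to (c). The proof of Theorem \ref{Thm:Schubert} is complete. \qed

\subsection{Degenerations and examples}

\begin{corollary}
If $A_\tau$ is a lattice, then $X_\tau$ degenerates flatly to the normal toric variety of $Q$, and each $X_\sigma\subseteq X_\tau$ degenerates to the toric variety of the face $Q_\sigma=Q\cap\R^{S(\sigma)}$. The toric variety of $Q$ degenerates further to the reduced union of the toric varieties of the LS simplexes.
\end{corollary}
\begin{proof}
The first degeneration is given by \cite{A}. The lattice points of $dQ_\sigma$ correspond to the LS paths on $A_\sigma$. If $h\in R_d$ vanishes on $X_\sigma$, then no monomial of $h\circ\Psi$ is supported on $S(\sigma)$. By counting, the values of such forms $h$ are exactly the lattice points of $dQ\setminus dQ_\sigma$.

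Each $Q_\sigma$ is the union of the pyramids with apex $u_\sigma$ over the faces $Q_{\sigma'}$, where $\sigma$ covers $\sigma'$. So our triangulation is a pulling triangulation. It is therefore regular, and a convex piecewise linear function defining it gives the second degeneration.
\end{proof}

The toric varieties of the LS simplexes are the components of Chiriv\`i's degeneration \cite{Chi}. For whole flag varieties, Proctor \cite{Pr} has listed the Bruhat orders which are lattices, and his list gives the following.

\begin{corollary}
Let $G$ be a simple algebraic group and let $G/P$ be a flag variety of positive dimension, embedded by any ample line bundle. Conditions (a)--(c) hold for $G/P$ if and only if it is minuscule, cominuscule, or of type $G_2$ with $P$ maximal.
\end{corollary}

\begin{example}
If the letters of $\tau$ are distinct, then every set is closed, so $A_\tau$ is a lattice for every $\lambda$. These lattices, which need not be distributive, are studied in \cite{CNS}.

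For a non-toric example, take type $D_4$ with central node $2$, the weight $\lambda=a\varpi_2+b\varpi_4$ with $a,b>0$, and $\tau=s_2s_1s_3s_2s_4$. The admissible sets which are not closed are $\{5\}$ and $\{1,5\}$. They have the same products as $\{2\}$ and $\{1,2\}$. So all $S(\sigma)$ are closed, and the theorem applies for all $a$ and $b$.
\end{example}

\section{Remarks and outlooks}\label{Sec:Outlook}

\subsection{}
Theorem \ref{Thm:Schubert} concerns the valuations of maximal chains. We do not know whether some other valuation can make the map $\Phi$ injective when $A_\tau$ is not a lattice. For $\mathrm{SL}_3/B=\{x_1y_1+x_2y_2+x_3y_3=0\}$ in the adjoint embedding, none can. Under any valuation two of the three forms $x_iy_i$ have the same value. So do two of the three standard monomials $(x_iy_j)(x_jy_i)$, $i<j$. Decompositions of $\Delta_\Cc$ into piecewise linear images of the LS simplexes are not excluded by our results.

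\subsection{}
The diamond condition in Theorem \ref{Thm:Hodge} cannot be replaced by the irreducibility of all $X_w$. On the lattice $\emptyset<a,b<w$, take $x_ax_b=x_w(x_a+x_b)$. Then $x_w^{-1}=x_a^{-1}+x_b^{-1}$, so no valuation separates the generators. A triangular change of generators repairs this example. We leave open whether such a change always restores Theorem \ref{Thm:Hodge}(1), with a lattice polytope in place of a $0/1$-polytope, when all $X_w$ are irreducible.

\end{document}
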